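\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\TE}{T_{\mathrm{Exact}}}
\newcommand{\CW}{C_{\mathrm{Wyner}}}
\allowdisplaybreaks

\begin{document}
\title{Exact and R\'enyi Common Informations of General Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Tan proved that the exact and $\infty$-R\'enyi common informations of a finite-alphabet source are equal, and Yu recently showed that both have a single-letter expression. We study these problems without assumptions on the source. We characterize the normalized and unnormalized R\'enyi common informations of every order in $(0,\infty]$ for every source on standard Borel alphabets. For orders in $(1,\infty)$, this is new even for finite alphabets. We then show that the exact common information, whenever finite, has the same single-letter expression as in the finite case for all discrete sources and all sources with locally H\"older or log-concave densities. Some regularity is necessary. We construct continuous sources whose exact common information is finite, strictly larger than the $\infty$-R\'enyi common information, and not additive. This answers a question of Yu and Tan in the negative.
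\end{abstract}

\section{Introduction}

Is there a single-letter formula for the common randomness that two terminals need in order to synthesize an arbitrary source $\pi=\pi_{XY}$? For finite alphabets, with the error measured by normalized relative entropy, Wyner \cite{Wyner} found the answer
\[
\CW(\pi)=\inf_{X-W-Y}I(XY;W).
\]
Kumar, Li, and El Gamal \cite{KLE} asked for exact synthesis with variable-length codes, which defines the exact common information $\TE$. Yu and Tan \cite{YT18} kept fixed-length codes and measured the error by the R\'enyi divergence of order $\alpha$. This defines the unnormalized and normalized R\'enyi common informations $T_\alpha$ and $\widetilde T_\alpha$.

The main theorem of Yu and Tan \cite[Theorem 1]{YT20} states that, for finite alphabets,
\begin{equation}\label{eq:YT}
\TE(\pi)=T_\infty(\pi)=\lim_{n\to\infty}\frac1n\Gamma_\infty(\pi^n),
\end{equation}
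where $\Gamma_\infty$ is defined through an optimal transport problem. Using an opposite-order coupling, Yu \cite{Yu26d} recently proved that $\Gamma_\infty$ is additive, so that \eqref{eq:YT} equals $\Gamma_\infty(\pi)$. He also determined the exact common information of a Gaussian pair \cite{Yu26g}.

Two gaps remain. The first concerns the order. For $1<\alpha<\infty$ and general finite sources, only upper and lower bounds are known \cite{YT18,Yu24}; the doubly symmetric binary source was settled in \cite{Yu24}. The second concerns the alphabet. In \cite{YT20}, the equality $\TE=T_\infty$ was extended to countable sources of finite entropy and to Gaussian sources. A conditional version was given for smooth log-concave densities, and the general continuous case was left open. Yu \cite{Yu26d} observed that his converse extends to Polish spaces, but that achievability is available only under additional assumptions. Wyner's theorem itself was extended in \cite{YT20} only under regularity conditions.

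\subsection{Main Contributions}
\begin{itemize}
\item We characterize $T_\alpha$ and $\widetilde T_\alpha$ for all $\alpha\in(0,\infty]$ and all sources (Theorems \ref{thm:renyi} and \ref{thm:infty}). We also prove the exponential strong converse for infinite alphabets conjectured in \cite[Section IV-A]{YT20}.
\item We prove that $\TE=T_\infty=\Gamma_\infty$ for discrete, locally H\"older, and log-concave sources, provided only that $\TE$ is finite (Theorem \ref{thm:exact}).
\item We show that \eqref{eq:YT} is false for general sources. One can have $\widetilde T_\infty<T_\infty$, one can have $T_\infty<\TE<\infty$, and $\TE$ is not additive (Theorems \ref{thm:count} and \ref{thm:sep}).
\item Our converse for $\alpha>1$ uses Yu's coupling \cite{Yu26d}, and the one for $\alpha<1$ is a change of measure in the style of \cite{TW}. The codes build on the truncated i.i.d.\ codes of \cite{VK,YT18,YT20}, the splitting technique of \cite{KLE}, and the dyadic decompositions of \cite{LE}. The main additions are truncation by dual potentials, a covering lemma that does not depend on the alphabets, and an obstruction to exact synthesis derived from the junta theorem of \cite{GLMWZ}.
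\end{itemize}

\subsection{Notations}
Alphabets are standard Borel spaces and logarithms are natural. We write $PQ$ for a product measure, $C(P,Q)$ for the set of couplings, $Pf$ for $\int f\,dP$, $|P-Q|$ for the total variation distance, and $H_2$ for the binary entropy. The notation $D(P\|\sigma)=\int\log\frac{dP}{d\sigma}\,dP$ is also used when $\sigma$ is a finite measure. A \emph{product function} has the form $a(x)b(y)$ with $a,b\ge0$.

Densities that depend on a parameter are taken jointly measurable. Couplings and potentials are selected measurably, off a null set, by the Jankov--von Neumann theorem; for this purpose $f\in L^1(P)$ is identified with the signed measure $fP$. When weak convergence is used, we embed the alphabets in $[0,1]$ and so assume that they are compact metric spaces. This changes none of the quantities below.

\section{Problem Formulations}

\subsection{R\'enyi Common Information}
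A \emph{mixture} consists of a random variable $W$ and conditional distributions $P_w=P_{X|W=w}$ and $Q_w=P_{Y|W=w}$. Its \emph{terms} are the products $P_wQ_w$, and its \emph{output} is $P_{XY}=\E[P_WQ_W]$. Thus $P_W,Q_W$ denote random measures. When $W$ is discrete, its probabilities $\lambda_w$ are called weights. A mixture with output $\pi$ is a \emph{decomposition} of $\pi$.

An $(n,R)$-code is a mixture on $\X^n\times\Y^n$ with $W$ uniform on at most $e^{nR}$ points. Denote its output by $P_n$. Then $T_\alpha(\pi)$ is the infimum of the rates at which $D_\alpha(P_n\|\pi^n)\to0$ is possible, and $\widetilde T_\alpha(\pi)$ is defined in the same way with $\frac1nD_\alpha$.

In constructing codes for $\alpha>1$, we may ignore uniformity. Indeed, given $L$ terms, repeat term $w$ exactly $\lfloor nL\lambda_w\rfloor$ times. The resulting uniform mixture has at most $nL$ terms, and its output is at most $\frac n{n-1}$ times the old one.

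\subsection{Exact Common Information}
For a measure $\tau$ of mass at most one, let
\[
G(\tau):=\inf\Big\{\sum_w\lambda_w\log\frac1{\lambda_w}:\ \tau=\sum_w\lambda_wP_wQ_w\Big\},
\]
where the sums are countable and $\inf\emptyset=\infty$. This functional is countably subadditive. Any $L$ terms of total weight $\zeta$ contribute at most $\zeta\log(L/\zeta)$. Following \cite{KLE},
\[
\TE(\pi):=\lim_{n\to\infty}\frac1nG(\pi^n)=\inf_n\frac1nG(\pi^n).
\]
Since $G(\pi)\le G(\pi^n)\le nG(\pi)$, it is finite exactly when $G(\pi)$ is. By \cite[Lemma 6]{YT20}, which holds for all alphabets,
\begin{equation}\label{eq:chain}
\widetilde T_\infty(\pi)\le T_\infty(\pi)\le\TE(\pi).
\end{equation}

\section{Main Results}

\subsection{R\'enyi Common Information of Arbitrary Sources}
For $\alpha\in(1,\infty]$, put $\alpha'=\alpha/(\alpha-1)$, with $\infty'=1$, and define
\[
\Phi_\alpha(P,Q\|\pi):=\sup_{T\in C(P,Q):\,D(T\|PQ)<\infty}\big\{D(T\|\pi)-\alpha'D(T\|PQ)\big\}.
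\]
Note that $\Phi_\alpha\ge D(PQ\|\pi)\ge0$. The \emph{cost} of a mixture is $\E\,\Phi_\alpha(P_W,Q_W\|\pi)$. Let $\Gamma_\alpha(\pi)$ be the infimum of the cost over all decompositions of $\pi$. For $\alpha\in(0,1]$, put $\Gamma_\alpha:=\CW$. On finite alphabets a finite $W$ suffices by Carath\'eodory's theorem, and $\Gamma_\alpha$ is the upper bound $\Gamma^{\mathrm{UB}}_\alpha$ of \cite{YT18,YT20,Yu24}.

The next theorem and its corollary are proved in Appendix \ref{app:renyi}.

\begin{thm}[Single-letter Characterization]\label{thm:renyi}
For every source $\pi$,
\[
\widetilde T_\alpha(\pi)=T_\alpha(\pi)=\Gamma_\alpha(\pi)\quad(0<\alpha<\infty),
\qquad \widetilde T_\infty(\pi)=\Gamma_\infty(\pi).
\]
\end{thm}

\begin{cor}[Exponential Strong Converse]\label{cor:sc}
For every source and every sequence of codes of rate $R<\CW(\pi)$, we have $\limsup_n\frac1n\log(1-|P_n-\pi^n|)<0$.
\end{cor}

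The remaining quantity $T_\infty$ also depends on how fast one letter of the source can be approximated by finite mixtures. The proof of the following formula is in Appendix \ref{app:infty}.

\begin{thm}\label{thm:infty}
For every source $\pi$,
\begin{equation}\label{eq:star}
T_\infty(\pi)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\
\inf_{\substack{\log|\mathcal W|\le\epsilon n\\ D_\infty(P_{XY}\|\pi)\le\epsilon/n}}\E\,\Phi_\infty(P_W,Q_W\|\pi),
\end{equation}
where the infimum is over mixtures on $\X\times\Y$ and $\mathcal W$ is the alphabet of $W$.
\end{thm}

\begin{rem}\label{rem:fin}
If weights are listed in decreasing order, then $\lambda_w\le1/w$, and hence
\begin{equation}\label{eq:tail}
\sum_{w>L}\lambda_w\le\frac1{\log L}\sum_{w>L}\lambda_w\log\frac1{\lambda_w}.
\end{equation}
By truncation, $T_\infty(\pi)$ is therefore at most the cost of any decomposition with $H(W)<\infty$.
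\end{rem}

\subsection{Exact Common Information}
Call $\pi$ \emph{locally H\"older} if $\X,\Y$ are closed subsets of Euclidean spaces and $\pi=k\cdot\mu\nu$, where $\mu,\nu$ are finite on bounded sets and $k$ is H\"older continuous on each bounded set. With counting measures on $\mathbb N$, this includes every source on countable alphabets. The following theorem is proved in Appendix \ref{app:exact}.

\begin{thm}[Equivalence]\label{thm:exact}
Let $\pi$ be locally H\"older, or have a log-concave density on $\mathbb R^{d_1}\times\mathbb R^{d_2}$. If $G(\pi)<\infty$, then
\[
\TE(\pi)=T_\infty(\pi)=\widetilde T_\infty(\pi)=\Gamma_\infty(\pi).
\]
Otherwise $\TE(\pi)=\infty$.
\end{thm}

\subsection{Failure of Equivalence and of Additivity}
The condition $G(\pi)<\infty$ cannot be replaced by $\Gamma_\infty(\pi)<\infty$. Appendix \ref{app:count} shows this by adapting an example of Harsha, Jain, McAllester, and Radhakrishnan \cite{HJMR}.

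\begin{thm}\label{thm:count}
There is a source on countable alphabets with $\widetilde T_\infty(\pi)\le5\log2$ and $T_\infty(\pi)=\TE(\pi)=\infty$.
\end{thm}

One might still expect \eqref{eq:YT} to hold whenever $\TE$ is finite. Appendix \ref{app:sep} disproves this.

\begin{thm}[Separation]\label{thm:sep}
For each small $\theta>0$ there are sources $\pi_1,\pi_2$ with densities on $[0,1]^2$ such that, for $i=1,2$,
\[
T_\infty(\pi_i)\le\theta+O(\theta^2),\qquad 2\theta-5\theta^{3/2}\le\TE(\pi_i)<\infty,
\]
while $\TE(\pi_1\times\pi_2)\le3\theta+O(\theta^2)$. In particular, $T_\infty(\pi_i)<\TE(\pi_i)$ and
\[
\TE(\pi_1\times\pi_2)<\TE(\pi_1)+\TE(\pi_2).
\]
\end{thm}

The mechanism is as follows. Before normalization, our densities are at least $1$ everywhere. On a sequence of rare events, however, subtracting a constant larger than $1-\theta$ leaves a remainder that is extremely expensive to generate. An approximate code only has to stay below the density on these events. An exact code must also generate the remainder, so in effect it has to stay below $1-\theta$. When the rare events of two sources occur at very different scales, the resulting penalty is paid only once.

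\section{Concluding Remarks}
The R\'enyi common information of every positive order is now characterized for every source. The equivalence \eqref{eq:YT} holds for the usual classes of sources whenever $\TE$ is finite, and it fails in general. We have not obtained a formula for $\TE$ outside the classes in Theorem \ref{thm:exact}. By Theorem \ref{thm:sep}, no additive functional can provide one for all sources.

\appendices

\section{Properties of the Cost}\label{app:cost}
Throughout this appendix, $\alpha=1+s\in(1,\infty]$.

\begin{lem}[Semicontinuity]\label{lem:lsc}
If the outputs of a sequence of mixtures converge weakly to $\pi$, then the lower limit of their costs is at least $\Gamma_\alpha(\pi)$. The infimum defining $\Gamma_\alpha(\pi)$ is attained.
\end{lem}
\begin{IEEEproof}
Let $P_j\to P$, $Q_j\to Q$, and $T\in C(P,Q)$. There are channels taking $P$ to $P_j$ and $Q$ to $Q_j$ whose mean displacements tend to zero. Applying them independently to $T$ gives $T_j\in C(P_j,Q_j)$ with $T_j\to T$ and $D(T_j\|P_jQ_j)\le D(T\|PQ)$. Since $D(\cdot\|\pi)$ is lower semicontinuous, so is $\Phi_\alpha$.

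The laws of $(P_W,Q_W)$ lie in a compact space, the output is continuous in this law, and the cost is lower semicontinuous in it. Passing to a subsequential limit proves both claims.
\end{IEEEproof}

When $PQ\ll\pi$, put $c=\log\frac{d(PQ)}{d\pi}$. We call $f\in L^1(P)$, $g\in L^1(Q)$ \emph{potentials} if
\begin{equation}\label{eq:pot}
\big\|e^{c(x,y)-f(x)-g(y)}\big\|_{L^s(PQ)}\le1.
\end{equation}

\begin{lem}[Duality]\label{lem:dual}
Write $\Phi=\Phi_\alpha(P,Q\|\pi)$. All potentials satisfy $\Phi\le Pf+Qg$. If $\Phi<\infty$, there are potentials with $Pf+Qg=\Phi$ and $P|f|+Q|g|\le3\Phi+4$.
\end{lem}
\begin{IEEEproof}
We have $\E_{PQ}e^{-c}\le1$. Hence $\E_{PQ}c^-\le1$, and $c^-$ is $T$-integrable whenever $D(T\|PQ)<\infty$. The objective defining $\Phi$ thus equals $\E_Tc-\frac1sD(T\|PQ)$. The first claim follows from the Donsker--Varadhan inequality, or directly if $s=\infty$.

If $\Phi<\infty$, then $c\in L^1(PQ)$. We use the existence theorem for Schr\"odinger potentials \cite{Csiszar}, \cite[Theorem 4.2]{Nutz}: if $h\in L^1(PQ)$ is bounded above, then $e^{h-f-g}PQ\in C(P,Q)$ for some $f\in L^1(P)$ and $g\in L^1(Q)$. With $c_j=\min(c,j)$ and $s_j=\min(s,j)$, it gives couplings $T_j=e^{s_j(c_j-f_j-g_j)}PQ$, where we normalize $Qg_j=0$. Then $D(T_j\|PQ)<\infty$ and
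\[
Pf_j=\E_{T_j}c_j-D(T_j\|PQ)/s_j\le\Phi.
\]
Jensen's inequality in the two marginal equations gives
\[
f_j(x)\ge-\int c^-(x,y)\,Q(dy),\qquad g_j(y)\ge-\Phi-\int c^-(x,y)\,P(dx).
\]
So both sequences are bounded in $L^1$. By Koml\'os's theorem \cite{Komlos}, the Ces\`aro means along a subsequence converge almost surely to integrable $f,g$. Fatou's lemma gives $Pf+Qg\le\Phi$. The displayed bounds give $Pf^-+Qg^-\le\Phi+2$.

For fixed $i$ and finite $0<t\le s$, the convex constraint $\E_{PQ}e^{t(c_i-f_j-g_j)}\le1$ holds for all large $j$. By Fatou's lemma it passes to $(f,g)$. Letting $i\to\infty$ and $t\uparrow s$ proves \eqref{eq:pot}.
\end{IEEEproof}

For $s=\infty$, condition \eqref{eq:pot} says that $A=e^{-f}P$ and $B=e^{-g}Q$ satisfy $AB\le\pi$. Hence
\begin{equation}\label{eq:AB}
\Phi_\infty(P,Q\|\pi)=\min_{AB\le\pi}D(PQ\|AB).
\end{equation}

\begin{lem}\label{lem:rules}
The functional $\Phi_\infty$ has the following properties.
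\begin{enumerate}
\item[(a)] If $\lambda PQ\le\pi$, then $\Phi_\infty(P,Q\|\pi)\le\log(1/\lambda)$.
\item[(b)] If $\pi'\ge\lambda\pi$ on a rectangle carrying $PQ$, then $\Phi_\infty(P,Q\|\pi')\le\Phi_\infty(P,Q\|\pi)+\log(1/\lambda)$.
\item[(c)] Applying a channel to each alphabet does not increase $\Phi_\infty$.
\item[(d)] If $mP'Q'\le PQ$, then $m\,\Phi_\infty(P',Q'\|\pi)\le\Phi_\infty(P,Q\|\pi)+H_2(m)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Parts (a)--(c) are immediate from \eqref{eq:AB}. For (d), write $PQ=mP'Q'+(1-m)S$. Then
\[
mD(P'Q'\|AB)+(1-m)D(S\|AB)\le D(PQ\|AB)+H_2(m),
\]
and $D(S\|AB)\ge0$ because $AB$ has mass at most one.
\end{IEEEproof}

\begin{lem}[Single-letterization]\label{lem:sl}
A mixture on $\X^n\times\Y^n$ with $L$ terms and output $P_n$ satisfies
\[
\sum_{i=1}^n\E\,\Phi_\alpha\big(P_{X_i|WX^{i-1}},P_{Y_i|WY_{i+1}^n}\big\|\pi\big)\le\log L+D_\alpha(P_n\|\pi^n).
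\]
\end{lem}
\begin{IEEEproof}
Assume that the right side is finite, so $P_wQ_w\ll\pi^n$. Abbreviate the two conditional laws as $P^{(i)},Q^{(i)}$. For each value of $(w,x^{i-1},y_{i+1}^n)$, choose a coupling $T^{(i)}=t_iP^{(i)}Q^{(i)}$ with $D(T^{(i)}\|P^{(i)}Q^{(i)})\le K$. Form the opposite-order coupling of \cite{Yu26d},
\[
T_w:=\Big(\prod_{i=1}^nt_i\Big)P_wQ_w.
\]
Integrating out $y_1,\dots,y_{i-1}$ and $x_n,\dots,x_{i+1}$, in these orders, removes every factor except $t_i$. So under $T_w$ the pair $(X^{i-1},Y_{i+1}^n)$ keeps its original law, and given this pair, $(X_i,Y_i)\sim T^{(i)}$.

Let $k$ be the density of the absolutely continuous part of $\pi$ with respect to $\pi_X\pi_Y$. Since $P_w\ll\pi_X^n$ and $Q_w\ll\pi_Y^n$, we have, $P_wQ_w$-almost surely,
\[
\frac{d(P_wQ_w)}{d\pi^n}=\prod_i\frac{p_w(x_i|x^{i-1})\,q_w(y_i|y_{i+1}^n)}{k(x_i,y_i)}=\prod_i\frac{d(P^{(i)}Q^{(i)})}{d\pi}.
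\]
Consequently both divergences split:
\[
\E D(T_W\|\pi^n)=\sum_i\E D(T^{(i)}\|\pi),\qquad
\E D(T_W\|P_WQ_W)=\sum_i\E D(T^{(i)}\|P^{(i)}Q^{(i)}).
\]
Put $\bar T=\E T_W$. By the Donsker--Varadhan inequality and convexity,
\begin{align*}
\E D(T_W\|\pi^n)&\le\log L+D(\bar T\|\pi^n)
\le\log L+D_\alpha(P_n\|\pi^n)+\alpha'D(\bar T\|P_n)\\
&\le\log L+D_\alpha(P_n\|\pi^n)+\alpha'\,\E D(T_W\|P_WQ_W).
\end{align*}
Optimize over the $T^{(i)}$ and let $K\to\infty$ by monotone convergence.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:renyi} and Corollary \ref{cor:sc}}\label{app:renyi}

\subsection{Converse}
Consider codes of rate $R$ with $D_\alpha(P_n\|\pi^n)=o(n)$. Let $J$ be an independent uniform index in $\{1,\dots,n\}$.

Let $\alpha>1$. Given $(W,J,X^{J-1},Y_{J+1}^n)$, the letters $X_J,Y_J$ are independent. By Lemma \ref{lem:sl}, this mixture has cost at most $R+o(1)$. Its output satisfies $D(P_{X_JY_J}\|\pi)\le\frac1nD(P_n\|\pi^n)\to0$. Lemma \ref{lem:lsc} gives $R\ge\Gamma_\alpha(\pi)$.

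For $\alpha\le1$, monotonicity in the order lets us assume $\alpha<1$. The identity $(1-\alpha)D_\alpha(P\|Q)=\inf_S\{\alpha D(S\|P)+(1-\alpha)D(S\|Q)\}$ \cite{EH} provides laws $S_n$ with
\begin{equation}\label{eq:com}
D(S_n\|P_n)+D(S_n\|\pi^n)=o(n).
\end{equation}
Attach $W$ to $S_n$ through the code's posterior, and call the joint law $S$. Then
\[
I_S(X^n;Y^n|W)\le D(S_n\|P_n)=o(n),\qquad \E_SD(S_{X^nY^n|W}\|\pi^n)\le nR+o(n).
\]
Let $\Theta$ be the conditional law under $S$ of $(X_J,Y_J)$ given $(W,J,X^{J-1},Y^{J-1})$. The chain rule gives
\[
\E D(\Theta\|\Theta_X\Theta_Y)\to0,\qquad\E D(\Theta\|\pi)\le R+o(1),\qquad D(\E\Theta\|\pi)\to0.
\]
Take a subsequential limit of the laws of $\Theta$. By lower semicontinuity, the limit is almost surely a product measure, has mean $\pi$, and satisfies $\E D(\Theta\|\pi)\le R$. Thus $\CW(\pi)\le R$.

If Corollary \ref{cor:sc} failed, then $S_n\propto\min(P_n,\pi^n)$ would satisfy \eqref{eq:com} along a subsequence. The same argument would give $\CW(\pi)\le R$, a contradiction.

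\subsection{Achievability for Finite Orders}
Let $\alpha=1+s\in(1,\infty)$ and $\gamma=\Gamma_\alpha(\pi)<\infty$. Take an optimal decomposition and the potentials $f_w,g_w$ of Lemma \ref{lem:dual}. The variables $f_W(X)$ and $g_W(Y)$ are integrable, and their means satisfy $\bar f+\bar g=\gamma$. For $\epsilon>0$, define the rectangle
\begin{equation}\label{eq:rect}
\mathcal R_{w^n}:=\Big\{\sum_if_{w_i}(x_i)\le n(\bar f+\epsilon)\Big\}\times\Big\{\sum_ig_{w_i}(y_i)\le n(\bar g+\epsilon)\Big\}.
\end{equation}
Let $W^n$ be i.i.d., and let $Z$ be the $\pi^n$-density of $\prod_iP_{W_i}Q_{W_i}$ restricted to $\mathcal R_{W^n}$. By the law of large numbers and \eqref{eq:pot},
\[
\E Z\le1\ \text{ a.e.},\qquad\E\int Z\,d\pi^n\to1,\qquad\int Z^{1+s}d\pi^n\le e^{sn(\gamma+2\epsilon)}.
\]

Let $\bar Z$ be the average of $L=\lceil e^{n(\gamma+3\epsilon)}\rceil$ independent copies $Z_1,\dots,Z_L$, and let $V=\E\int\bar Z^{1+s}d\pi^n<\infty$. For $\eta>0$, use $(u+v)^s\le(1+\eta)u^s+C_\eta v^s$ to separate $Z_1/L$ from the rest of $\bar Z$. Symmetry, independence, and Jensen's inequality give
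\[
V=\E\int Z_1\bar Z^s\,d\pi^n\le(1+\eta)V^{s/(1+s)}+C_\eta e^{-sn\epsilon}.
\]
Hence $\limsup V\le1$. The nonnegative variables $1-\int\bar Z\,d\pi^n$ and $\int\bar Z^{1+s}d\pi^n-(\int\bar Z\,d\pi^n)^{1+s}$ therefore have vanishing means. Choose realizations along which both vanish, and normalize $\bar Z\pi^n$. This is an $L$-term mixture with $D_\alpha\to0$, so $T_\alpha\le\gamma$.

For $\alpha\le1$, take a decomposition with $I(XY;W)<\infty$, and let $k=d\pi/d(\pi_X\pi_Y)$. For $0<s<1$, the functions
\[
f_w=\log\frac{dP_w}{d\pi_X},\qquad g_w=\log\frac{dQ_w}{d\pi_Y}+\frac1s\log\E_{P_wQ_w}k^{-s}
\]
are potentials of order $1+s$. By Lemma \ref{lem:dual} and Jensen's inequality,
\[
T_\alpha\le T_{1+s}=\Gamma_{1+s}\le I(X;W)+I(Y;W)-D_{1-s}(\pi\|\pi_X\pi_Y).
\]
As $s\downarrow0$, the right side tends to $I(X;W)+I(Y;W)-I(X;Y)=I(XY;W)$.

\subsection{Achievability for Order $\infty$}
From now on all costs are of order $\infty$. We use the following Chernoff bound. If $0\le Z\le K\kappa$ and $\E Z\le\kappa$, then the average $\bar Z$ of $N$ independent copies satisfies
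\begin{equation}\label{eq:chern}
\mathbb P\big(\bar Z>(1+1/n)\kappa\big)\le\exp\big(-N/(3Kn^2)\big).
\end{equation}

\begin{lem}[Covering]\label{lem:cover}
Suppose there are mixtures on $\X\times\Y$ with $L_n=e^{o(n)}$ terms, costs at most $\gamma$, and outputs at most $e^{\delta_n}\pi$, where $\delta_n\le1$. Then for every $R>\gamma$ there are codes of rate $R$ with $D_\infty(P_n\|\pi^n)\le n\delta_n+o(1)$.
\end{lem}
\begin{IEEEproof}
Fix $\epsilon\in(0,1)$ and write $L=L_n$. Call $w$ light if $\lambda_w<1/(n^2L)$. For the other $w$, we have $c_w\le\tau:=1+\log(n^2L)=o(n)$. Take optimal potentials, shifted so that $P_we^{-f_w}\le1$ and $Q_we^{-g_w}\le1$.

Clip both potentials to $[\log\epsilon,\tau-\log\epsilon]$ and round them up to multiples of $\epsilon$. They remain potentials, because their sum is at least $\tau$ whenever one is clipped from above. Each mean grows by at most $2\epsilon$, since $(\log\epsilon-f)^+\le\epsilon e^{-f}$. For light $w$, put $f_w=g_w=0$. Now $\bar f+\bar g\le\gamma+4\epsilon$. The variables $f_W(X),g_W(Y)$ have bounded means and values in $[\log\epsilon,o(n)]$, so their variances are $o(n)$. By Chebyshev's inequality, the rectangle \eqref{eq:rect} has average probability $1-o(1)$.

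Let $\mu=\frac1L\sum_wP_w$ and $\nu=\frac1L\sum_wQ_w$. The densities $dP_w/d\mu$ and $dQ_w/d\nu$ are at most $L$. Replace their values below $n^{-2}$ by zero, and round the others down to integer powers of $1+n^{-2}$. Call the results $a_w,b_w$, and set them to zero for light $w$. These changes lose mass $O(n^{-2})$ per letter. Thus
\[
Z_{w^n}(x^n,y^n):=1_{\mathcal R_{w^n}}\prod_ia_{w_i}(x_i)b_{w_i}(y_i)
\]
is a product function whose $(\mu\nu)^n$-integral is at most one and has mean $1-o(1)$.

Put $K=e^{n(\gamma+6\epsilon)}$ and $\kappa=\max\{\E Z_{W^n},K^{-1}\max_{w^n}Z_{w^n}\}$. The hypothesis on the output and \eqref{eq:pot} give $\kappa\cdot(\mu\nu)^n\le e^{n\delta_n}\pi^n$. Each of $a_w,b_w,f_w,g_w$ takes $n^{O(1)}$ values. So as $(x^n,y^n)$ varies, the function $w^n\mapsto Z_{w^n}(x^n,y^n)$ ranges over at most $\exp(O(nL\log n))=\exp(e^{o(n)})$ possibilities.

Draw $N=\lceil Ke^{n\epsilon}\rceil$ codewords. By \eqref{eq:chern}, the union bound, and Markov's inequality, some codebook has $\bar Z\le(1+1/n)\kappa$ everywhere and mass $1-o(1)$. Normalizing it proves the lemma.
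\end{IEEEproof}

\begin{lem}[Finite Approximation]\label{lem:approx}
If $\Gamma_\infty(\pi)<\infty$ and $\delta>0$, some finite mixture has output at most $e^\delta\pi$ and cost at most $\Gamma_\infty(\pi)+\delta$.
\end{lem}
\begin{IEEEproof}
Take an optimal decomposition, with densities $p_w,q_w$ with respect to $\pi_X,\pi_Y$ and potentials $f_w,g_w$. Then $\pi$ has density $k=\E[p_Wq_W]$. For $C>1$, let
\[
a_w=p_w1\{C^{-1}\le p_w\le C,\ f_w\le\log C\},
\]
and define $b_w$ likewise. By \eqref{eq:pot}, $k\ge C^{-4}$ almost everywhere on $\{a_wb_w>0\}$.

The map $x\mapsto a_W(x)$ takes values in a separable $L^1$ space. Given $\eta>0$, we can therefore set $a_w(x)=0$ on a set of $x$ of probability at most $\eta$ and find $\tilde a_w(x)\in[0,C]$, depending on $x$ only through a finite partition, such that $\E|a_W(x)-\tilde a_W(x)|\le\eta$ for all $x$. Do the same for $b$. Put $a'=\min(a,\tilde a)$ and $b'=\min(b,\tilde b)$.

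Sample $w_1,\dots,w_L$ independently. By the law of large numbers, for large $L$,
\[
\sigma:=\frac1L\sum_ja'_{w_j}b'_{w_j}\le\frac1L\sum_j\tilde a_{w_j}\tilde b_{w_j}\le k+3C\eta\quad\text{a.e.}
\]
Also, the sampled terms $P_{w_j}Q_{w_j}$ have average cost at most $\Gamma_\infty+\eta$, and the mass $m$ of $\sigma$ is within $\eta$ of its mean. Since $\sigma=0$ where $k<C^{-4}$, we have $\sigma\le(1+3C^5\eta)k$. By Lemma \ref{lem:rules}(d) and concavity, the mixture $\sigma/m$ has cost at most $(\Gamma_\infty+\eta+H_2(m))/m$. Taking $C$ large and then $\eta$ small makes $m$ close to one and proves the claim.
\end{IEEEproof}

Apply Lemma \ref{lem:approx} with $\delta_n\to0$ so slowly that $L_n=e^{o(n)}$. Lemma \ref{lem:cover} then gives $\widetilde T_\infty\le\Gamma_\infty$.

\section{Proof of Theorem \ref{thm:infty}}\label{app:infty}
Achievability follows from Lemma \ref{lem:cover} by letting $\epsilon\to0$ slowly with $n$. For the converse, take codes with at most $L=e^{nR}$ terms and $D_\infty(P_n\|\pi^n)\le\epsilon_n$, where $0<\epsilon_n\to0$.

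\subsection{Finding a Good Coordinate}
Put $\tau=\sqrt{\epsilon_n}/n$. Choose a coordinate $i$ with the smallest summand in Lemma \ref{lem:sl}. If $D_\infty(P_{X_iY_i}\|\pi)\le\tau$, stop. Otherwise, condition on a value of $(X_i,Y_i)$ at which $dP_{X_iY_i}/d\pi>e^\tau$. For almost every such value, the remaining coordinates form a mixture with at most $L$ terms whose divergence $D_\infty$ is smaller by at least $\tau$. Repeat with this mixture.

Since $D_\infty\ge0$, the process stops within $n\sqrt{\epsilon_n}$ steps. We obtain a one-letter mixture $\sum_w\lambda_wP_wQ_w\le e^\tau\pi$ with at most $L$ terms. We also obtain variables $U,V$, independent given $W$, such that
\[
P_w=\E[P_{w,U}|W=w],\quad Q_w=\E[Q_{w,V}|W=w],\quad\E\,\Phi_\infty(P_{W,U},Q_{W,V}\|\pi)\le R+o(1).
\]

\subsection{Making the Auxiliary Variables Finite}
Fix $K>0$ and let $N=\lceil e^{Kn}\rceil$. For each $w$, draw $N$ independent copies of $U$ and of $V$. Put $\bar P_w=\frac1N\sum_jP_{w,U_j}$, and define $\bar Q_w$ likewise.

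Let $\rho=\frac{dP_{W,U}}{dP_W}(X)$. For large $n$,
\[
\E\log^+\rho\le I(U;X|W)+1\le\E D(P_{W,U}\|\pi_X)+1\le R+2.
\]
Truncating the density ratio at $\sqrt N$ and bounding the variance of its sample average gives
\[
\E|P_W-\bar P_W|\le\mathbb P(\rho>\sqrt N)+N^{-1/4}\le\frac{2(R+2)}{Kn}+N^{-1/4}.
\]
The same holds for $Q$.

Multiply each $P_{w,U_j}$ by $\min(1,dP_w/d\bar P_w)$, so that their average becomes $\min(P_w,\bar P_w)$. Do the same for $Q$. The $N^2$ products of these measures, each with coefficient $N^{-2}$, sum to a submeasure of $P_wQ_w$, and the difference is a sum of two products. This refines the mixture into at most $L(N^2+2)$ terms without changing its output.

The expected total weight $\zeta$ of the leftover terms is at most $(4(R+2)+o(1))/(Kn)$. By Lemma \ref{lem:rules}(a),(d) and concavity, the expected cost is at most
\[
R+o(1)+H_2(\zeta)+\zeta\Big(\tau+\log\frac{2L}\zeta\Big)\le R+\frac{4R(R+2)}K+o(1).
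\]
Some realization achieves this cost, with $\log|\mathcal W|\le(R+2K+1)n$ and $D_\infty=o(1/n)$. For parameters $(\epsilon,n')$ in \eqref{eq:star}, use it with $n=\lfloor\epsilon n'/(R+2K+1)\rfloor$. It is admissible for large $n'$. Letting $K\to\infty$ completes the proof.

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}
By \eqref{eq:chain} and Theorem \ref{thm:renyi}, it suffices to prove $\TE\le\Gamma_\infty$ when $G(\pi)<\infty$. If $\pi=m\sigma+\tau$ with $\sigma$ a probability measure and $\tau\ge0$, then
\begin{equation}\label{eq:split}
\TE(\pi)\le m\TE(\sigma)+m\log(1/m)+G(\tau).
\end{equation}
To see this, label each letter independently by $\sigma$ or by a term of $\tau$, and use one exact code for the letters labeled $\sigma$.

\subsection{Reduction to Bounded Alphabets}
Let $\sigma$ be $\pi$ conditioned on a large box of probability $m$. Outside the box, each term of a finite-entropy decomposition leaves at most two products. Dominated convergence gives $G(\tau)\to0$ as the box grows. Lemma \ref{lem:rules}(b),(d) gives $m\Gamma_\infty(\sigma)\le\Gamma_\infty(\pi)+H_2(m)$. By \eqref{eq:split}, we may assume that the alphabets are bounded and $\pi=k\cdot\mu\nu$ with $\mu,\nu$ probability measures.

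\subsection{H\"older Densities}
The dyadic grid of mesh $2^{-t}$ has $e^{O(t)}$ cells. Let $k_t$ be the infimum of $k$ on each cell, and let a hat denote averaging over cells. For some $\beta>0$, both $k-k_t$ and $\hat k-k_t$ are $O(e^{-\beta t})$. Writing $k-k_t=\sum_{j\ge t}(k_{j+1}-k_j)$ gives
\begin{equation}\label{eq:dyad}
G\big((k-k_t)\mu\nu\big)\le\sum_{j\ge t}O(je^{-\beta j})\to0.
\end{equation}
The source $\sigma_t\propto k_t\mu\nu$ is generated locally from its cell indices. So the finite-alphabet bound \cite[Theorem 2]{YT20} and Lemma \ref{lem:rules}(c) give $\TE(\sigma_t)\le\Gamma_\infty(\sigma_t)$. By \eqref{eq:split}, it remains to show that $\Gamma_\infty(\sigma_t)\le\Gamma_\infty(\pi)+o(1)$.

Take an optimal decomposition of $\pi$ and the potentials of Lemma \ref{lem:dual}. Let $a_w,b_w$ be the densities of $e^{-f_w}P_w$ and $e^{-g_w}Q_w$, so that $\hat a_w\hat b_w\le\hat k$. Restrict $\hat P_w\hat Q_w$ to the rectangle on which $\hat a_w,\hat b_w\ge e^{-\beta t/4}$. We have
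\[
P_w(\hat a_w<e^{-\beta t/4})\le P_w(f_w>\beta t/8)+e^{-\beta t/8},
\]
and likewise for $Q_w$. Since the potentials are integrable, the average mass lost is $o(1/t)$.

On each retained rectangle $\hat k\ge e^{-\beta t/2}$, and hence $k_t\ge(1-\eta_t)\hat k$ with $\eta_t=O(e^{-\beta t/2})$. Multiplied by $1-\eta_t$, the restricted mixture therefore lies below $k_t\mu\nu\le\sigma_t$. By Lemma \ref{lem:rules}(b)--(d), its cost relative to $\sigma_t$ is at most $\Gamma_\infty(\pi)+o(1)$. Complete it to a decomposition of $\sigma_t$ by adding one term per cell. These $e^{O(t)}$ terms have total weight $o(1/t)$, so they cost $o(1)$ by Lemma \ref{lem:rules}(a).

\subsection{Log-concave Densities}
Translate so that $k\ge c\sup k$ on a ball about the origin, with $c>0$. Let $\lambda=1-C2^{-t}$ for a large constant $C$. If $z,z'$ lie in one cell, then $z'=\lambda(z/\lambda)+(1-\lambda)h$ with $h$ in that ball. Log-concavity gives $k(z')\ge c^{1-\lambda}k(z/\lambda)$.

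Now let $\hat k$ be the cell average of the density of $(\lambda X,\lambda Y)$. Then $k_t\ge(1-O(2^{-t}))\hat k$ everywhere. In particular $\int(k-k_t)=O(2^{-t})$, which gives \eqref{eq:dyad}. The preceding argument applies to the scaled decomposition, and no restriction to rectangles is needed.

\section{Proof of Theorem \ref{thm:count}}\label{app:count}
On $\{\pm1\}^d\times\{\pm1\}^d$, let $\pi^{(d)}$ have density
\[
k=\frac12+\frac1d\sum_{i=1}^d1\{x_i=y_i\}
\]
with respect to the uniform measure. It is a mixture of the uniform law and the uniform laws on the rectangles $\{x_i=y_i=\pm1\}$. Each of these is at most $8\pi^{(d)}$. Let $\pi=\sum_{j\ge1}2^{-j}\pi^{(d_j)}$ on disjoint alphabets. Lemma \ref{lem:rules}(a) gives $\Gamma_\infty(\pi)\le\sum_j2^{-j}\log2^{j+3}=5\log2$.

We claim that for fixed $L$ and large $d$, every sum $\sum_{w\le L}a_wb_w\le k$ of product functions has mass at most $3/4$. Rescale so that $a_w\le1$ and $b_w\le3/2$, and round down to multiples of $1/(100L)$. This changes the sum by at most $1/40$. It also partitions each cube into at most $K=K(L)$ classes on which the rounded functions are constant.

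Pairs involving a class of measure below $1/(100K)$ carry mass at most $3/100$. For any other pair of classes $A,B$, concentration on the cube \cite{Marton} shows that $A$ and $-B$ are at Hamming distance $o(d)$. Hence the rounded sum is at most $1/2+o(1)$ on $A\times B$. This proves the claim.

Choose $d_j$ so that the claim holds for $L=\lceil e^{2^j}\rceil$. A sum of that many products lying below $\pi$ misses mass at least $2^{-j-2}$. So every mixture with $\log|\mathcal W|\le2^j$ has $D_\infty(P_{XY}\|\pi)\ge2^{-j-2}$. The constraint set in \eqref{eq:star} is thus empty for $n=2^j$ and $\epsilon<1/4$, and $T_\infty(\pi)=\infty$.

\section{Proof of Theorem \ref{thm:sep}}\label{app:sep}
Unless another measure is indicated, densities and integrals in this appendix refer to uniform measures.

\subsection{The Building Block}
For a large integer $m$, put
\[
\ell=m^2,\qquad\delta=2^{-\ell},\qquad d=\lceil2^{\ell/2}\rceil,\qquad B_m=4^\ell\ell^3.
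\]
Split strings $\xi,\eta\in\{0,1\}^{B_m}$ into $4^\ell\ell$ blocks of $\ell^2$ bits. Let $z$ be the string of blockwise inner products modulo $2$, and split $z$ into $4^\ell$ groups of $\ell$ bits. A group is \emph{on} if all its bits are one. Let $t$ be $\delta$ times the number of groups that are on, and define
\[
\phi_m(\xi,\eta):=\max(4t,1)=4t+(1-4t)^+.
\]
Then $\int\phi_m\to4$. The function $4t$ is a sum of $4^\ell2^{\ell^3}$ product functions, one for each group and each value of $\xi$ on it. The function $(1-4t)^+$ is a sum of $2^{B_m}$ product functions, and it has mass $e^{-\Omega(2^\ell)}$ by the Chernoff bound. Therefore
\begin{equation}\label{eq:easy}
G\Big(\phi_m\Big/\int\phi_m\Big)=O(m^6).
\end{equation}

For $\rho\in\{\frac12,1,2\}$, define a law $\mu_\rho$ as follows. The groups are independent. Each is on with probability $\rho\delta$ and is otherwise uniform over the other patterns. Given $z$, the pair $(\xi,\eta)$ is uniform. One inner product has bias $2^{-\ell^2}$, which is much smaller than the reciprocal of the number of blocks. So, as $m\to\infty$, the density of $\mu_1$ tends uniformly to one, and both marginals of each $\mu_\rho$ tend to uniform in total variation. Under $\mu_\rho$, the variable $t$ has mean $\rho$ and variance at most $2\delta$, so $\mu_\rho\phi_m\to4\rho$. For $\rho\in\{\frac12,1,2\}^j$, let $\mu_\rho=\prod_i\mu_{\rho_i}$.

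We use the junta theorem of G\"o\"os, Lovett, Meka, Watson, and Zuckerman \cite[Theorem 1]{GLMWZ}. It concerns $J$ inner products on blocks of $b\ge100\log_2J$ bits. For every rectangle $\mathcal R$ and every $d$, there is a nonnegative combination $h$ of conjunctions of at most $d$ literals of $z$ such that, for all $z$,
\begin{equation}\label{eq:junta}
\mathbb P\big((\xi,\eta)\in\mathcal R\,\big|\,z\big)\in(1\pm2^{-\Omega(b)})\big(h(z)\pm2^{-\Omega(db)}\big).
\end{equation}
The next lemma is related to the failure of error reduction for approximate nonnegative rank proved there.

\begin{lem}\label{lem:gadget}
Fix $j\ge1$ and $\theta\in(0,1)$, and let $F=\prod_{i=1}^j(1-\theta+\theta\phi_m(\xi_i,\eta_i))$. Suppose that $F=F_0+F_1+F_2$, with all summands nonnegative and $F_1$ a sum of at most $2^d$ product functions. Then for every $c\ge0$,
\[
c\le(1-\theta)^j+C_j\Big(\int F_2+\max_\rho|\mu_\rho F_0-c|\Big)+o(1)
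\]
as $m\to\infty$, uniformly in $F_0,F_1,F_2$, and $c$.
\end{lem}
\begin{IEEEproof}
By slicing into level sets, each product function in $F_1$ is a nonnegative combination of indicators of rectangles, with total coefficient at most $\max F\le(4/\delta)^j$. Apply \eqref{eq:junta} with $b=\ell^2$. The additive errors sum to at most $2^d(4/\delta)^j2^{-\Omega(d\ell^2)}=o(1)$.

The $\mu_\rho$-probability of a conjunction is a product of at most $d$ factors $\rho_i\delta u+(1-\rho_i\delta)v$, with $u,v\ge0$ independent of $\rho$. Replacing each factor by $\rho_i\delta u+v$ changes the product by a factor $1+O(d\delta)=1+o(1)$. Since $\mu_\rho F_1\le\mu_\rho F=O(1)$, there is a polynomial $p$ with nonnegative coefficients such that $\mu_\rho F_1=p(\rho)+o(1)$ on the grid $\{\frac12,1,2\}^j$.

Put
\[
\Delta(\rho)=\prod_i(1-\theta+4\theta\rho_i)-c-p(\rho),\qquad
\epsilon=\int F_2+\max_\rho|\mu_\rho F_0-c|+o(1).
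\]
For a suitable $o(1)$ term, $|\Delta(\rho)-\mu_\rho F_2|\le\epsilon$ on the grid. So $\Delta+\epsilon$ is nonnegative on the grid and at most $4\epsilon$ at $(1,\dots,1)$. It is also concave in each variable. Using $1=\frac23\cdot\frac12+\frac13\cdot2$ one coordinate at a time gives $|\Delta|\le4\cdot3^j\epsilon$ on the whole grid.

Consider the functional $\Lambda f=f(2)+4f(\frac12)-4f(1)$. It satisfies $\Lambda(\rho^a)=(2^{a/2}-2^{1-a/2})^2\ge0$, which is $1$ for $a=0$ and $0$ for $a=1$. Applying it in every variable gives
\[
-9^j\cdot4\cdot3^j\epsilon\le\Lambda^{\otimes j}\Delta\le(1-\theta)^j-c,
\]
as required.
\end{IEEEproof}

\subsection{The Sources}
Let $X=(U,(\xi^{(m)})_m)$ and $Y=(V,(\eta^{(m)})_m)$, where $U,V\in\{0,1\}^{\mathbb N}$ and $\xi^{(m)},\eta^{(m)}\in\{0,1\}^{B_m}$. Binary expansion identifies each alphabet with $[0,1]$ up to null sets. Let $M$ be the first position where $U$ and $V$ differ. The event $\{M=m\}$ has uniform measure $2^{-m}$ and is a disjoint union of $2^m$ rectangles.

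For an infinite set $\mathcal A$ of large integers, called \emph{active levels}, define
\[
k=\begin{cases}1-\theta+\theta\phi_M(\xi^{(M)},\eta^{(M)}),&M\in\mathcal A,\\1,&\text{otherwise.}\end{cases}
\]
Let $\pi$ have density $k/Z$, where $Z=\int k$. A bar denotes integration over all $\xi$ and $\eta$ variables. We have
\[
k\ge1,\qquad\bar k\le1+4\theta,\qquad1\le Z\le1+O(2^{-\min\mathcal A}).
\]
Choose $m_1<m_2<\cdots$ with $m_{i+1}\ge B_{m_i}$. The source $\pi_1$ has active levels $m_1,m_3,\dots$, and $\pi_2$ has active levels $m_2,m_4,\dots$. We will take $m_1$ large in terms of $\theta$. In the next two subsections, $\pi$ is either source.

\subsection{Upper Bound on $T_\infty$}
For $r<m_1$, let $\chi(u)=(-1)^{\omega_0+\sum_{i=1}^r\omega_iu_i}$ with uniform bits $\omega_i$. Put $a_\chi(u)=1+\sqrt\theta\,\chi(u)$ and $b_\chi(v)=1-\sqrt\theta\,\chi(v)$. Then
\begin{equation}\label{eq:head}
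\E[a_\chi b_\chi]=1-\theta\,1\{M>r\}.
\end{equation}
With probability $2^{-r}$, the function $\chi$ is constant. Otherwise $a_\chi,b_\chi$ are probability densities, each with divergence
\[
\beta:=\log2-H_2\Big(\frac{1+\sqrt\theta}2\Big)=\frac\theta2+O(\theta^2)
\]
from uniform. Since $k\ge1$, \eqref{eq:AB} shows that each normalized term costs at most $2\beta+\log Z$.

Subtract \eqref{eq:head} from $k$. The remainder vanishes on $\{M\le r\}$ and equals $\theta$ or $\theta\phi_m$ on $\{M=m\}$ for $m>r$. By \eqref{eq:easy}, it contributes at most $\sum_{m>r}O(m^62^{-m})$ to the entropy, and hence to the cost. So $G(\pi)<\infty$. With $r=m_1-1$ large, Remark \ref{rem:fin} gives $T_\infty(\pi)\le\theta+O(\theta^2)$.

\subsection{Lower Bound on $\TE$}
Fix $n$ and a decomposition of $\pi^n$ with $H(W)<\infty$ and decreasing weights $\lambda_w$. Write it as $k^{\otimes n}=\sum_wa_wb_w$. For $S\subseteq\{1,\dots,n\}$, let $N_S$ be the law of independent pairs $(U_i,V_i)$ of uniform strings that are equal for $i\in S$ and independent for $i\notin S$. Put $\kappa=\prod_{i\notin S}\bar k(u_i,v_i)\ge1$. We claim that
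\begin{equation}\label{eq:diag}
\sum_w\bar a_w(u^n)\bar b_w(v^n)\le(1-\theta)^{|S|}\kappa\qquad N_S\text{-a.e.}
\end{equation}

This is clear for empty $S$. Otherwise, fix an integer $K$ and put $a'_w=\min(a_w,K)$, $b'_w=\min(b_w,K)$. For a large active level $m$, split $k^{\otimes n}=F_0+F_1+F_2$ with
\[
F_0=\sum_{w\le K}a'_wb'_w,\qquad F_2=\sum_{w>2^{d-1}}a_wb_w.
\]
Then $F_1$ is a sum of at most $2^d$ product functions.

Let $N_{S,m}$ be the uniform law of $(U^n,V^n)$ conditioned on $M_i=m$ for all $i\in S$. It has uniform marginals and density at most $2^{mn}$. For almost every $(u^n,v^n)$ under this law, integrate out all variables except $(\xi_i^{(m)},\eta_i^{(m)})_{i\in S}$ and divide by $\kappa$. We can then apply Lemma \ref{lem:gadget} with $j=|S|$ and $c=\bar F_0/\kappa$. Both error terms have vanishing $N_{S,m}$-mean as $m\to\infty$:
\begin{itemize}
\item By \eqref{eq:tail}, the mean of the first is $O(2^{mn}Z^nH(W)/d)$, and $d\ge2^{m^2/2}$.
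\item For the second, approximation by functions of finitely many bits shows that $\E[a'_w|U^n,\xi^{(m)}_S]-\bar a'_w\to0$ in $L^1$, and likewise for $b'_w$. These functions are bounded by $K$, and the marginals of $\mu_\rho$ tend to uniform. So they may be replaced by $\bar a'_w$ and $\bar b'_w$ with vanishing mean error.
\end{itemize}
It follows that $\int(\bar F_0-(1-\theta)^{|S|}\kappa)^+dN_{S,m}\to0$.

Replacing $V_i$ by $U_i$ for $i\in S$ turns $N_{S,m}$ into $N_S$. This preserves $\kappa$, the uniform law of $V^n$, and the first $m-1$ bits of each $V_i$. Hence it changes $\bar F_0$ by $o(1)$ in mean, and the integral under $N_S$ is zero. Letting $K\to\infty$ proves \eqref{eq:diag}.

Let $p_w,q_w$ be the densities of $U^n,V^n$ given $W=w$, so that $\bar a_w\bar b_w=Z^n\lambda_wp_wq_w$. Put
\[
D_w=\int p_w\log p_w+\int q_w\log q_w,\qquad\bar D=\frac1n\E D_W.
\]
These are finite because $\bar k$ is bounded and $H(W)<\infty$. We use \eqref{eq:diag} twice.

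First, for $p,q\ge0$,
\[
(p\log p-p+1)+(q\log q-q+1)+(p-1)(q-1)\ge0.
\]
Indeed, the minimum over $q$ is $p\log p-2p+3-e^{1-p}$. This is convex because $pe^{1-p}\le1$, and it vanishes with its derivative at $p=1$. Apply the inequality to the coordinate marginals $p_{w,i},q_{w,i}$ and use superadditivity of relative entropy to get
\[
D_w\ge\sum_i\Big(1-\int p_{w,i}q_{w,i}\Big).
\]
Integrating \eqref{eq:diag} for $S=\{i\}$ gives $\E\int p_{W,i}q_{W,i}\le1-\theta$. Thus $\bar D\ge\theta$.

Second, couple $p_w$ and $q_w$ by Marton's method \cite{Marton}. At step $i$, maximally couple the conditional laws of $U_i$ and $V_i$ given their own pasts, drawing the two residuals independently if they differ. Let $S$ be the set of coordinates that agree. Comparing both conditional laws with the uniform law, Pinsker's inequality and the chain rule give $\E[n-|S|]\le\sqrt{nD_w}$.

On the event that the agreement set is $S$, this coupling is absolutely continuous with respect to $N_S$. So \eqref{eq:diag} gives, almost surely,
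\[
\log(\lambda_wp_wq_w)\le|S|\log(1-\theta)+(n-|S|)\log(1+4\theta)\le-n\theta+5\theta(n-|S|).
\]
Averaging over the coupling and over $w$ yields
\[
\frac1nH(W)\ge\theta+\bar D-5\theta\sqrt{\bar D}\ge2\theta-5\theta^{3/2},
\]
where the last step uses $\bar D\ge\theta$ and $\theta\le4/25$.

\subsection{An Exact Code for $\pi_1\times\pi_2$}
Put $\epsilon=\theta^2$, take $n$ large, and let $r=\lceil2\log_2n\rceil$. We choose $m_1>r$ afterwards. A block consists of $n$ letters from each source. Implied constants in estimates involving $n$ may depend on $\theta$.

For independent $\chi_1,\dots,\chi_{2n}$, restrict the product function $\prod_ia_{\chi_i}(u_i)\prod_ib_{\chi_i}(v_i)$ to the rectangle where each of the two products is at most $e^{2n(\beta+\epsilon)}$. Its mass is at most one, and by Chebyshev's inequality its mean mass is $1-O(1/n)$. Let $j_1,j_2\le n$ count the letters of the two sources with $M_i>r$. By \eqref{eq:head}, its pointwise mean is at most $(1-\theta)^{j_1+j_2}$.

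Average
\[
L=\big\lceil e^{4n\beta+5n\epsilon}(1-\theta)^{-n}\big\rceil
\]
independent copies and divide by $1+1/n$. Apply \eqref{eq:chern} with $\kappa=(1-\theta)^{\max(j_1,j_2)}\ge(1-\theta)^n$, and take a union bound over the $2^{4nr}$ choices of prefixes. We obtain a sum $\sigma$ of $L$ product functions, depending only on the $r$-bit prefixes, with
\begin{equation}\label{eq:sigma}
\sigma\le(1-\theta)^{\max(j_1,j_2)},\qquad\int\sigma\ge1-O(1/n).
\end{equation}

It remains to generate $k_1^{\otimes n}k_2^{\otimes n}-\sigma$. Split the space according to $m=\max(r,M_1,\dots,M_{2n})$, and then into at most $2^{4nm}$ rectangular cells according to the $m$-bit prefixes. On each cell $\sigma$ is constant.

If $m<m_1$, the remainder is the constant $1-\sigma$ on each cell. Its mass is $O(1/n)$ for $m=r$ and at most $2n2^{-m}$ for each $m>r$. These cells contribute $O(\log n)$ to the entropy in total.

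Now let $m\ge m_1$. On a cell with no active $M_i$, the remainder is again constant. Otherwise, suppose that the highest active level occurring in the cell belongs to source $2$; the other case is symmetric. Every active level $m'$ of source $1$ occurring in the cell then has $B_{m'}\le m$. Split the cell by the values of the corresponding $\xi,\eta$ strings, into at most $2^{2nm}$ rectangles. On each of them $k_1^{\otimes n}$ is a constant that is at least one.

Expand each active factor of $k_2^{\otimes n}$ as the constant $1-\theta$ plus the decomposition of $\theta\phi_{M_i}$ given by \eqref{eq:easy}. By \eqref{eq:sigma}, the constant term of the whole expansion is at least $\sigma$, so we subtract $\sigma$ from that term alone. Before this subtraction, the terms for a given $m$ have total weight $O_n(2^{-m})$ and conditional entropy $O_n(m^6)$. Lowering a weight that is below $1/e$ lowers its contribution. So all cells with $m\ge m_1$ contribute at most $\sum_{m\ge m_1}O_n(m^62^{-m})$, which tends to zero as $m_1\to\infty$.

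The normalizing constant $(Z_1Z_2)^n$ tends to one in the same limit. Taking $n$ large and then $m_1$ large, we conclude that
\[
\TE(\pi_1\times\pi_2)\le\frac{\log L+O(\log n)}n\le4\beta+\log\frac1{1-\theta}+6\epsilon=3\theta+O(\theta^2).
\]

\end{document}
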